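\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\setlist[enumerate]{font=\normalfont}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exmp}{Example}
\newtheorem{prb}{Problem}
\numberwithin{equation}{section}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\calV}{\mathcal V}
\newcommand{\calU}{\mathcal U}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Con}{Con}
\DeclareMathOperator{\cg}{Cg}
\DeclareMathOperator{\proj}{pr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Similarity in Taylor varieties]{Similarity in Taylor varieties and among finite algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
R. Willard proved that, in a variety with a weak difference term, Freese's similarity relation on subdirectly irreducible algebras can be described equivalently by difference algebras, by perspectivities, and by bridges. We extend this theorem to all Taylor varieties, replacing the difference algebra with the module it generates. The main step is a linear representation theorem for abelian tolerances. We also prove a version for finite algebras with no hypothesis on the variety. Among idempotent Maltsev conditions, only those implying a weak difference term yield the theorem in its original wording. If we assume neither finiteness nor a Taylor term, then perspectivity need not be transitive, so no invariant can describe it.
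\end{abstract}

\maketitle

\section{Introduction}

Two subdirectly irreducible algebras can be far from isomorphic and still act in the same way on their monoliths. Freese \cite{freese} made this idea precise for congruence modular varieties with his relation of \emph{similarity}; see also \cite[Chapter 10]{fm}. A related device, the ``bridge,'' is central to Zhuk's proof of the CSP Dichotomy Theorem \cite{zhuk}. Willard \cite{similar,bridges} brought the two together. His main theorem on similarity \cite[Theorem 7.7]{similar} concerns subdirectly irreducible algebras $\m A,\m B$ in a variety with a weak difference term, and says that four conditions are equivalent:
\begin{enumerate}
\item the difference algebras $D(\m A)$ and $D(\m B)$ are isomorphic;
\item in some common preimage of $\m A$ and $\m B$, the two monoliths transpose down to the same interval;
\item this happens in a subdirect product of $\m A$ and $\m B$, with the interval starting at $0$;
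\item there is a similarity bridge from $\m A$ to $\m B$.
\end{enumerate}
As far as we know, this is the most general theorem of its kind to date.

Our goal is to do without the weak difference term. The natural target is the class of Taylor varieties, which is defined by the weakest nontrivial idempotent Maltsev condition \cite{taylor}. There are two obstacles. First, Willard's proof uses the fact that abelianness is preserved by perspectivity, and Kearnes and Kiss \cite{corrig} showed that this fails in \emph{every} Taylor variety lacking a weak difference term. They also showed that every such variety has an abelian tolerance generating a nonabelian congruence. Second, the classes of an abelian congruence need not be groups. For instance, the interval $(0,1)$ and the line $\mathbb R$, under convex combinations, are simple abelian algebras satisfying (3), but the differences of elements of $(0,1)$ fill only $(-1,1)$.

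We overcome both obstacles by passing from differences to sums of differences. In Section~\ref{sec:tools} we show that the coefficients of a Taylor term contract any such sum to a single difference. In Section~\ref{sec:module} we use the same idea to represent every abelian tolerance faithfully in a module (Theorem~\ref{thm:linear}). It follows that the two failures found by Kearnes and Kiss cannot occur at a covering pair (Corollary~\ref{cor:minimal}). We also obtain a canonical algebra $L(\m A)$, which is $D(\m A)$ when a weak difference term exists. Our main result, Theorem~\ref{thm:main}, is that (1)--(4) are equivalent in every Taylor variety, once $D$ is replaced by $L$ and a bridge is allowed to project onto tolerances generating the monoliths.

In Section~\ref{sec:finite} we drop all assumptions on the variety and consider finite algebras. With a suitable invariant in (1), conditions (1), (2) and (4) remain equivalent, and so does (3) unless the monoliths have type $\m 1$ (Theorem~\ref{thm:finite}).

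The rest of the paper marks the limits of these theorems. In Section~\ref{sec:wdt} we show that both of our changes to Willard's statement are forced, under every idempotent Maltsev condition that does not imply a weak difference term. The Appendix shows that the exception for type $\m 1$ is needed, and that (2) is not transitive for infinite algebras in arbitrary varieties. It also answers \cite[Problem 1]{similar} negatively.

For congruences, Theorem~\ref{thm:linear} is essentially due to Kearnes and Szendrei \cite{ks}, who proved that the linear and symmetric commutators agree in Taylor varieties. The extension to tolerances is what we need, and our proof is independent of theirs. The modules we use are those of Beck \cite{beck}. The algebra $D$ goes back to Hagemann and Herrmann \cite{hh} and Freese \cite{freese}, and the outline of Section~\ref{sec:sim} follows \cite{similar}.

\section{Definitions}\label{sec:defs}

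Our notation is mostly that of \cite{similar}. We write $(\psi,\tau)\nearrow(\delta,\varepsilon)$ if $\tau\wedge\delta=\psi$ and $\tau\vee\delta=\varepsilon$. A \emph{Taylor term} for a variety is an idempotent term $t(x_1,\dots,x_n)$ satisfying, for each $i\in[n]$, an identity
\begin{equation}\label{eq:taylor}
t(\m u^i)\approx t(\m v^i),\qquad \m u^i,\m v^i\in\{x,y\}^n,\quad u^i_i=x,\quad v^i_i=y.
\end{equation}
A \emph{weak difference term} is an idempotent ternary term that is a Maltsev operation on each class of each abelian congruence in the variety. A variety with a weak difference term has a Taylor term, and the converse holds for locally finite varieties \cite{ks,tct}.

By a \emph{reflexive relation} of $\m A$ we always mean a reflexive subuniverse $\rho$ of $\m A^2$; the corresponding algebra is $\m A(\rho)$. A \emph{tolerance} is a symmetric reflexive relation. The \emph{centralizer} $(0:\rho)$ is the set of pairs $(a,b)$ such that
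\[
s(a,\m c)=s(a,\m d)\iff s(b,\m c)=s(b,\m d)
\]
for all terms $s$ and all tuples $\m c,\m d$ related coordinatewise by $\rho$. It is an equivalence relation preserved by unary polynomials, hence a congruence. For congruences $\rho$ it is the usual centralizer. We call $\rho$ \emph{abelian} if $\rho\subseteq(0:\rho)$.

\begin{lm}\label{lm:transfer}
Suppose $f:\m C\to\m A$ is a surjective homomorphism and $\rho$ is a reflexive relation of $\m C$ with $\rho\cap\ker f=0$. Then $(0:\rho)=f^{-1}((0:f(\rho)))$. Hence $\rho$ is abelian if and only if $f(\rho)$ is.
\end{lm}

\begin{proof}
Each pair $(s(a,\m c),s(a,\m d))$ in the definition of $(0:\rho)$ belongs to $\rho$, so its entries are equal exactly when their images under $f$ are.
\end{proof}

Let $\rho$ be abelian and $\alpha=(0:\rho)$. Let $\Delta$ be the congruence of $\m A(\rho)$ generated by the pairs $((a,a),(b,b))$ with $(a,b)\in\alpha$. Put $D(\m A,\rho)=\m A(\rho)/\Delta$ and write $[a,b]$ for $(a,b)/\Delta$. The rule $[a,b]\mapsto a/\alpha$ is a homomorphism onto $\m A/\alpha$. Each of its fibres contains exactly one element of the form $[a,a]$, which we call the \emph{zero} of that fibre. Since $\Delta$ is the transitive closure of the set of pairs
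$((s(a,\m c),s(a,\m d)),(s(b,\m c),s(b,\m d)))$ with $(a,b)\in\alpha$ and $\m c,\m d$ as above,
\begin{equation}\label{eq:zero}
[a,b]=0\iff a=b.
\end{equation}
If $\m A$ is subdirectly irreducible with monolith $\mu$, then $D(\m A)$ is $D(\m A,\mu)$ when $\mu$ is abelian, and is $\m A$ otherwise.

\begin{lm}\label{lm:selfcent}
Let $\rho$ be an abelian reflexive relation of $\m A$ and $\alpha=(0:\rho)$. Suppose $g:\m A(\rho)\to\m X$ and $\pi:\m X\to\m A/\alpha$ are homomorphisms such that $\pi g(a,b)=a/\alpha$, and $g(a,b)=g(a,a)$ only if $a=b$. If $\varphi=\ker\pi$ is abelian, then $(0:\varphi)=\varphi$. If $\varphi$ is also minimal, then $\m X$ is subdirectly irreducible with monolith $\varphi$.
\end{lm}

\begin{proof}
Take a pair in $(0:\varphi)$, lying over $(a/\alpha,b/\alpha)$. As $\varphi\le(0:\varphi)$, we have $(g(a,a),g(b,b))\in(0:\varphi)$. The equation $s(a,\m c)=s(a,\m d)$ is equivalent to
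\[
s(g(a,a),g(\m c,\m c))=s(g(a,a),g(\m c,\m d)),
\]
and the truth of this is unchanged when $a$ is replaced by $b$. So $(a,b)\in\alpha$, proving $(0:\varphi)=\varphi$. If $\varphi$ is minimal and $\gamma\ngeq\varphi$, then $\gamma\wedge\varphi=0$. Hence $\gamma\le(0:\varphi)=\varphi$ by Lemma~\ref{lm:transfer}, and $\gamma=0$.
\end{proof}

For the rest of this section, $\m A,\m B$ are subdirectly irreducible members of an arbitrary variety $\calV$, with monoliths $\mu,\kappa$.

\begin{df}\label{df:persp}
$\m A$ and $\m B$ are \emph{perspective} if there are $\m C\in\calV$, surjective homomorphisms $f_1:\m C\to\m A$ and $f_2:\m C\to\m B$, and congruences $\psi<\tau$ of $\m C$ such that $(\psi,\tau)\nearrow(\delta_i,\delta_i^+)$ for $i=1,2$. Here $\delta_i=\ker f_i$ and $\delta_i^+$ is its unique upper cover. They are \emph{subdirectly perspective} if we can take $\m C\le_{sd}\m A\times\m B$, $f_i=\proj_i$ and $\psi=0$.
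\end{df}

\begin{df}
A \emph{link} from $\m A$ to $\m B$ is a subuniverse $T$ of $\m A^2\times\m B^2$ such that
\begin{enumerate}[label=(B\arabic*)]
\item $0_A\subsetneq\proj_{1,2}(T)\subseteq\mu$ and $0_B\subsetneq\proj_{3,4}(T)\subseteq\kappa$;
\item if $(a_1,a_2,b_1,b_2)\in T$, then $a_1=a_2\iff b_1=b_2$;
\item if $(a_1,a_2,b_1,b_2)\in T$, then $(a_i,a_i,b_i,b_i)\in T$ for $i=1,2$.
\end{enumerate}
Its \emph{anchors} are the two projections in (B1), and its \emph{base} is the subdirect product $\{(a,b):(a,a,b,b)\in T\}$. A link is a \emph{weak bridge} if its anchors are tolerances. It is a \emph{similarity bridge} \cite[Definition 7.3]{similar} if they are $\mu$ and $\kappa$.
\end{df}

\begin{lm}\label{lm:link}\leavevmode
\begin{enumerate}
\item If $\m A$ and $\m B$ are perspective, then there is a weak bridge from $\m A$ to $\m B$.
\item The base of a link with anchors $S,S'$ induces an isomorphism $\m A/(0:S)\cong\m B/(0:S')$. Either both anchors are abelian, or neither is and $\m A\cong\m B$.
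\end{enumerate}
\end{lm}

\begin{proof}
(1) Take $T=\{(f_1(x),f_1(y),f_2(x),f_2(y)):(x,y)\in\tau\}$. Condition (B2) holds because $\tau\wedge\delta_1=\tau\wedge\delta_2$, and the rest is clear.

(2) By (B3), $\rho=\{((a_1,b_1),(a_2,b_2)):(a_1,a_2,b_1,b_2)\in T\}$ is a reflexive relation of the base. By (B2) it meets both projection kernels trivially. Lemma~\ref{lm:transfer} gives $\proj_1^{-1}((0:S))=(0:\rho)=\proj_2^{-1}((0:S'))$, and shows that $S$ is abelian exactly when $S'$ is. If neither is abelian, then neither centralizer contains the monolith, so both are $0$.
\end{proof}

\section{Tools}\label{sec:tools}

In Sections~\ref{sec:tools}--\ref{sec:sim}, $\calV$ is a variety with an $n$-ary Taylor term $t$. Referring to \eqref{eq:taylor}, put
\[
I_i=\{j:(u^i_j,v^i_j)=(x,y)\},\qquad J_i=\{j:(u^i_j,v^i_j)=(y,x)\}.
\]
These sets are disjoint, and $i\in I_i$.

\begin{df}
A \emph{module} over an algebra $\m Q$ is an algebra $\m M$ with a surjective homomorphism $\pi:\m M\to\m Q$ and an abelian group structure on each fibre $M_q=\pi^{-1}(q)$, such that each basic operation restricts to a group homomorphism on each product of fibres. A \emph{submodule} is a subuniverse meeting every fibre in a subgroup. A \emph{module homomorphism} is a homomorphism over $\m Q$ that is additive on fibres.
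\end{df}

Note that addition need not be a polynomial operation of $\m M$. Call a subuniverse $Y$ of $\m M$ \emph{balanced} if it contains all the zeros and $Y=-Y$. Its \emph{span} is the union of the subgroups generated by the sets $Y\cap M_q$. On a product of fibres, every term operation is additive, so it is determined by its values at tuples $(0,\dots,y,\dots,0)$ with $y$ running through a generating set. Hence the span of $Y$ is a submodule, and it satisfies every identity true in $Y$.

Now let $\m M\in\calV$ be a module. On each fibre, $t(m_1,\dots,m_n)=\sum r_jm_j$, where $r_jm=t(0,\dots,m,\dots,0)$ with $m$ in position $j$. Idempotence and \eqref{eq:taylor} give
\begin{equation}\label{eq:r}
\sum_{j=1}^n r_j=1,\qquad \sum_{j\in I_i}r_j=\sum_{j\in J_i}r_j\quad(i\in[n]).
\end{equation}
For a word $w=i_1\cdots i_\ell$ over $[n]$ let $r_w=r_{i_1}\cdots r_{i_\ell}$. Thus $\sum_{|w|=\ell}r_w=1$ for every $\ell$.

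\begin{lm}\label{lm:contract}
Suppose $\m M\in\calV$ is a module spanned by a balanced subuniverse $Y$. For each $m\in M$ we have $r_wm\in Y$ for all sufficiently long words $w$. Hence every nonzero submodule contains a nonzero element of $Y$.
\end{lm}

\begin{proof}
If $y,z\in Y$ lie in one fibre, then by \eqref{eq:r},
\[
r_i(y+z)=r_iy+\sum_{j\in I_i\setminus\{i\}}r_j(-z)+\sum_{j\in J_i}r_jz.
\]
This is a value of $t$ on $Y$, so it lies in $Y$. Consequently, if $m$ is a sum of $2^k$ elements of $Y$, then $r_wm\in Y$ whenever $|w|\ge k$. If $m\ne0$, then $r_wm\neq0$ for some $w$ of each length. Finally, submodules are closed under each $r_w$.
\end{proof}

\begin{lm}\label{lm:subcon}
Suppose $\m M\in\calV$ is a module and $\gamma\le\ker\pi$ is a congruence. Then $\gamma=\{(x,y)\in\ker\pi:x-y\in N\}$ for some submodule $N$.
\end{lm}

\begin{proof}
Let $(x,x+v)\in\gamma$, let $y$ be in the same fibre, and fix $i$. By \eqref{eq:r}, $1$ is an integer combination of the $r_j$ with $j\ne i$. So there are $z_j$ with $\sum_{j\ne i}r_jz_j=y-r_ix$. Applying $t$ with the parameters $z_j$ gives $(y,y+r_iv)\in\gamma$. Since $y$ and $i$ were arbitrary and $\sum r_i=1$, we get $(y,y+v)\in\gamma$. Thus $\gamma$ is translation invariant on each fibre, and we may take $N$ to be the union of the classes of the zeros.
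\end{proof}

\begin{df}
Suppose $\m A\in\calV$, $\alpha\in\Con(\m A)$, $S\subseteq\alpha$ is a tolerance, and $\m M\in\calV$ is a module over $\m A/\alpha$. A \emph{difference map} on $S$ is a homomorphism $\partial:\m A(S)\to\m M$ with $\partial(a,b)\in M_{a/\alpha}$ and $\partial(a,a)=0$. It is \emph{faithful} if $\partial(a,b)=0$ implies $a=b$, and \emph{spanning} if its image generates every fibre as a group.
\end{df}

The element $\partial(s(a,\m c),s(a,\m d))=s(\partial(a,a),\partial(\m c,\m d))$ depends on $a$ only through $a/\alpha$. Therefore
\begin{equation}\label{eq:faithful}
\text{if $\partial$ is faithful, then }\alpha\le(0:S).
\end{equation}

\begin{prp}\label{prp:extend}
Every difference map on a tolerance $S$ extends to a difference map $\partial$ on $\cg(S)$ satisfying $\partial(a,b)+\partial(b,c)=\partial(a,c)$. In particular, every difference map on a congruence satisfies this equation, and every nonzero difference map on a minimal congruence is faithful.
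\end{prp}

\begin{proof}
We first show $\partial(b,a)=-\partial(a,b)$ for $(a,b)\in S$. Fix $i$. Let $\m p,\m q$ result from $\m u^i,\m v^i$ by putting $x=a$, $y=b$, and let $\m p^*$ be $\m p$ with its $i$th entry changed to $b$. Since $t(\m p)=t(\m q)$,
\begin{align*}
r_i\partial(b,a)&=\partial(t(\m p^*),t(\m p))=\partial(t(\m p^*),t(\m q))\\
&=\partial(t(\m p),t(\m q))-r_i\partial(a,b)=-r_i\partial(a,b).
\end{align*}
Now sum over $i$.

A \emph{path} of length $h$ is a sequence $P=(a_0,\dots,a_h)$ with consecutive entries in $S$. Its weight is $\wt(P)=\sum\partial(a_{k-1},a_k)$. Reversal negates the weight, and repeating an entry does not change it. We claim that closed paths have weight $0$. This is trivial for length $1$, and it suffices to pass from length $h$ to length $2h$.

Let $P,P'$ be paths of length $h$ from $a$ to $b$, and fix $i$. Apply $t$ entrywise to the following paths: $P$ in the positions $I_i$, the reverse of $P$ in the positions $J_i$, and the constant path at $a$ or $b$ in each other position $j$, according as $u^i_j$ is $x$ or $y$. By \eqref{eq:taylor} the result is a closed path of length $h$, so its weight is $0$. The same is true if $P'$ is used in position $i$. Subtracting gives $r_i(\wt(P)-\wt(P'))=0$, and summing over $i$ gives $\wt(P)=\wt(P')$. Every closed path of length $2h$ consists of some such $P$ followed by the reverse of $P'$, so the claim follows.

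As $\cg(S)$ is the transitive closure of $S$, we can define $\partial(a,b)$ to be the weight of any path from $a$ to $b$. This map is additive. It is a homomorphism, because a basic operation $f$ applied to paths $P_1,\dots,P_k$ of equal length gives a path of weight $f(\wt(P_1),\dots,\wt(P_k))$. For the last assertion, observe that $\{(a,b):\partial(a,b)=0\}$ is a congruence.
\end{proof}

\begin{cor}\label{cor:unique}
Suppose $\partial_1,\partial_2$ are faithful spanning difference maps on the same congruence, with values in modules $\m M_1,\m M_2$ over $\m A/\alpha$. Then there is a module isomorphism $h:\m M_1\to\m M_2$ with $h\partial_1=\partial_2$.
\end{cor}

\begin{proof}
The image $Y$ of $(\partial_1,\partial_2)$ is a balanced subuniverse of the fibre product of $\m M_1$ and $\m M_2$ over $\m A/\alpha$. Its span $G$ projects onto both factors. The elements of $G$ of the form $(m,0)$ make up a submodule with no nonzero element in $Y$. By Lemma~\ref{lm:contract} this submodule is zero. The same holds on the other side, so $G$ is the graph of an isomorphism.
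\end{proof}

\section{The difference module of an abelian congruence}\label{sec:module}

We now construct faithful difference maps. There is no addition to begin with, so we record when one difference ought to be a sum of others, and then imitate Lemma~\ref{lm:contract} to show that these relations are consistent.

\begin{thm}\label{thm:linear}
Suppose $\calV$ is a Taylor variety, $\m A\in\calV$, $S$ is an abelian tolerance of $\m A$, and $\alpha=(0:S)$. Then there is a faithful spanning difference map on $S$ with values in a module over $\m A/\alpha$.
\end{thm}

\begin{proof}
Let $\m D=D(\m A,S)$, with fibres $D_q$ for $q\in A/\alpha$. The rule $[a,b]'=[b,a]$ defines an automorphism of $\m D$ that preserves fibres and fixes zeros. If $\m x$ is a tuple from $D$ and $X$ is a set of its coordinates, let $\m x|X$ be obtained by replacing each entry outside $X$ with the zero of its fibre.

Let $\Gamma=(u_1,\dots,u_k)$ be a possibly empty list from the fibre of $u$. Write $u\vdash\Gamma$ if there are a term $F$, a tuple $\m x$, and pairwise disjoint sets of coordinates $X_1,\dots,X_k$, outside of which all entries of $\m x$ are zeros, such that
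\[
u=F(\m x)\quad\text{and}\quad u_j=F(\m x|X_j)\ \text{ for }j\in[k].
\]
We denote concatenation of lists by juxtaposition, and apply maps to lists entrywise. The relation $\vdash$ has the following properties.
\begin{enumerate}[label=(S\arabic*)]
\item $u\vdash(v)$ if and only if $u=v$, and $u\vdash()$ if and only if $u=0$. If $u\vdash\Gamma$, then $u'\vdash\Gamma'$, and we may reorder $\Gamma$ or insert zeros into it.
\item If $u\vdash\Gamma\Lambda$, then there are $v,z$ with $v\vdash\Gamma$, $z\vdash\Lambda$ and $u\vdash(v,z)$.
\item If $f$ is a $p$-ary term and $u^l\vdash(u^l_1,\dots,u^l_k)$ for $l\in[p]$, then $f(u^1,\dots,u^p)\vdash\bigl(f(u^1_j,\dots,u^p_j)\bigr)_{j\in[k]}$.
\item If $u\vdash(v,z)$, then $u=[a,c]$, $v=[a,b]$ and $z=[b,c]$ for some $a,b,c$.
\end{enumerate}
Item (S1) is immediate, (S2) follows by merging the sets $X_j$, and (S3) follows by composing the witnessing terms on disjoint sets of variables. For (S4), write $x_l=[p_l,q_l]$. Take $a=F(\m p)$ and $c=F(\m q)$, and let $b$ be the value of $F$ at the tuple agreeing with $\m q$ on $X_1$ and with $\m p$ elsewhere.

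Suppose $u\vdash(v,z)$. By (S4) and \eqref{eq:zero}, $v=0$ implies $u=z$, while $u=0$ implies $z=v'$. Using (S2) and induction, $u\vdash(0,\dots,0)$ implies $u=0$.

Define $r_iu=t(0,\dots,u,\dots,0)$ and $r_w$ on the fibres of $\m D$ as before. Since $u=t(u,\dots,u)\vdash(r_1u,\dots,r_nu)$,
\begin{equation}\label{eq:detect}
r_iu=0\text{ for all }i\quad\text{implies}\quad u=0.
\end{equation}
For $u,v$ in one fibre, let $c_i(u,v)$ be the value of $t$ with $u$ in position $i$, $v$ in the positions $I_i\setminus\{i\}$, $v'$ in the positions $J_i$, and $0$ elsewhere. Then $c_i(u,0)=r_iu$, and $c_i(u,u)=0$ by \eqref{eq:taylor}. By (S1), property (S3) also holds with $c_i$ in place of $f$. In particular $0=c_i(v,v)\vdash(r_iv,c_i(0,v))$, so $c_i(0,v)=(r_iv)'=r_i(v')$. Padding lists with zeros, we conclude that
\begin{equation}\label{eq:merge}
u\vdash\Gamma\text{ and }v\vdash\Lambda\quad\text{imply}\quad c_i(u,v')\vdash r_i(\Gamma\Lambda).
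\end{equation}
We also have that
\begin{equation}\label{eq:same}
u\vdash\Gamma\text{ and }0\vdash\Gamma\quad\text{imply}\quad u=0,
\end{equation}
because the hypotheses give $r_iu=c_i(u,0)\vdash(0,\dots,0)$ for every $i$.

Fix a fibre $D_q$. Call a list $\Gamma$ from $D_q$ \emph{null} if $0\vdash r_w\Gamma$ for all words $w$ of some fixed length. By (S3), the same then holds for all longer words.

\medskip\noindent\textsc{Claim.}
(a) If $\Gamma$ is null, then $\Gamma\Lambda$ is null if and only if $\Lambda$ is.
(b) If $u\vdash\Gamma$, then $\Gamma(u')$ is null.
(c) If $(u)$ is null, then $u=0$.

\medskip
To prove (a), note that induction on $\ell$ using \eqref{eq:merge} shows the following: for any list $\Sigma$ with at most $2^\ell$ entries and any $w$ with $|w|\ge\ell$, there is $u$ with $u\vdash r_w\Sigma$. So for each sufficiently long $w$ we can choose $u\vdash r_w(\Gamma\Lambda)$. By (S2) there are $v\vdash r_w\Gamma$ and $z\vdash r_w\Lambda$ with $u\vdash(v,z)$. As $\Gamma$ is null, \eqref{eq:same} gives $v=0$, and so $u=z$. By \eqref{eq:same} again, each of $0\vdash r_w(\Gamma\Lambda)$ and $0\vdash r_w\Lambda$ is equivalent to $u=0$. For (b), \eqref{eq:merge} gives $0=c_i(u,u)\vdash r_i(\Gamma(u'))$ for every $i$. Part (c) follows from (S1) and \eqref{eq:detect}. This proves the Claim.

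\medskip
Let $M_q$ be the abelian group with generators $\langle u\rangle$ for $u\in D_q$, subject to the relations $\langle u'\rangle=-\langle u\rangle$, and $\langle u\rangle=\sum\langle u_j\rangle$ whenever $u\vdash(u_1,\dots,u_k)$. In particular $\langle0\rangle=0$. We show that $\langle u\rangle=0$ only if $u=0$. Regard lists as elements of the free commutative monoid on $D_q$, and put $\Gamma\equiv\Lambda$ if $\Gamma\Sigma_1=\Lambda\Sigma_2$ for some null lists $\Sigma_1,\Sigma_2$. By (a), this is a monoid congruence whose identity class consists precisely of the null lists. By (b), each list $(u,u')$ is null, so the quotient is a group, and this group satisfies the defining relations of $M_q$. Thus $\langle u\rangle=0$ implies that $(u)$ is null, and then $u=0$ by (c).

It remains to make the disjoint union $M$ of the groups $M_q$ into a module. Let $f$ be a $k$-ary basic operation and $q=f(q_1,\dots,q_k)$. The map $u\mapsto f(0,\dots,u,\dots,0)$ from $D_{q_j}$ to $D_q$ commutes with $'$ and preserves $\vdash$. Hence it induces a group homomorphism $f_j:M_{q_j}\to M_q$. Define $f(m_1,\dots,m_k)=\sum f_j(m_j)$. Since
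\[
f(u_1,\dots,u_k)\vdash\bigl(f(u_1,0,\dots,0),\dots,f(0,\dots,0,u_k)\bigr),
\]
the map $u\mapsto\langle u\rangle$ is a homomorphism $\m D\to\m M$. Its image is balanced, lies in $\calV$, and spans $\m M$, so $\m M\in\calV$. By \eqref{eq:zero}, $\partial(a,b)=\langle[a,b]\rangle$ is a faithful spanning difference map.
\end{proof}

By \cite{corrig}, each part of the next result fails in every Taylor variety without a weak difference term if its covering hypothesis is removed.

\begin{cor}\label{cor:minimal}
Suppose $\m A$ belongs to a Taylor variety.
\begin{enumerate}
\item If $S$ is an abelian tolerance and $\theta=\cg(S)$ is minimal, then $\theta$ is abelian and $(0:\theta)=(0:S)$.
\item If $(\psi,\tau)\nearrow(\delta,\varepsilon)$ in $\Con(\m A)$ and $\delta\prec\varepsilon$, then $\tau/\psi$ is abelian if and only if $\varepsilon/\delta$ is.
\end{enumerate}
\end{cor}

\begin{proof}
(1) By Proposition~\ref{prp:extend}, the map of Theorem~\ref{thm:linear} extends to a faithful difference map on $\theta$. Then \eqref{eq:faithful} gives $\theta\le(0:S)\le(0:\theta)\le(0:S)$.

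(2) We may assume $\psi=0$. The image of $\tau$ in $\m A/\delta$ is a tolerance generating $\varepsilon/\delta$. Apply Lemma~\ref{lm:transfer} and (1).
\end{proof}

\begin{df}
Suppose $\theta$ is an abelian congruence of $\m A\in\calV$. The \emph{difference module} $L(\m A,\theta)$ is the module over $\m A/(0:\theta)$ that receives a faithful spanning difference map on $\theta$. It exists by Theorem~\ref{thm:linear} and is unique by Corollary~\ref{cor:unique}.
\end{df}

\begin{thm}\label{thm:L}
Let $\m M=L(\m A,\theta)$, with difference map $\partial$, and let $\varphi=\ker\pi$.
\begin{enumerate}
\item $\varphi$ is abelian and $(0:\varphi)=\varphi$.
\item If $\theta$ is minimal, then $\m M$ has no proper nonzero submodule, and the algebra $\m M$ is subdirectly irreducible with monolith $\varphi$.
\item If $\calV$ has a weak difference term, then $\m M\cong D(\m A,\theta)$ and $\partial$ is surjective.
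\end{enumerate}
\end{thm}

\begin{proof}
(1) Subtraction is a faithful difference map on $\varphi$, so $\varphi$ is abelian by \eqref{eq:faithful}. Now use Lemma~\ref{lm:selfcent}.

(2) If $N$ is a nonzero submodule, then $\{(a,b)\in\theta:\partial(a,b)\in N\}$ is a congruence, and it is nonzero by Lemma~\ref{lm:contract}. So it equals $\theta$, and $N=M$. Then $\varphi$ is minimal by Lemma~\ref{lm:subcon}, and Lemma~\ref{lm:selfcent} applies.

(3) Let $d$ be a weak difference term. By \cite[Corollary 4.8]{similar}, the fibres of $D(\m A,\theta)$ are the classes of an abelian congruence. By \cite[Proposition 3.4 and Lemma 3.5]{similar}, they are abelian groups under $d(x,0,y)$, and all operations commute with $d$ on them. So $D(\m A,\theta)$ is a module, and $(a,b)\mapsto[a,b]$ is a faithful surjective difference map. Apply Corollary~\ref{cor:unique}.
\end{proof}

When $\theta$ is minimal, the module endomorphisms of $\m M$ form a division ring, by (2) and Schur's Lemma. Each class $e/\theta$ embeds, via $x\mapsto\partial(x,e)$, in a vector space over this ring. This extends the construction in \cite[Section 6]{similar} to Taylor varieties.

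\section{Similarity}\label{sec:sim}

\begin{df}
Let $\m A\in\calV$ be subdirectly irreducible with monolith $\mu$. If $\mu$ is abelian, put $L(\m A)=L(\m A,\mu)$ and denote its difference map by $\partial_{\m A}$. Otherwise put $L(\m A)=\m A$. Subdirectly irreducible algebras $\m A,\m B\in\calV$ are \emph{similar} if $L(\m A)$ and $L(\m B)$ are isomorphic as algebras.
\end{df}

By Theorem~\ref{thm:L}, $L(\m A)$ is a subdirectly irreducible member of $\calV$, and its monolith is abelian exactly when $\mu$ is. The same theorem shows that our definition agrees with Willard's, and hence with Freese's, wherever those apply.

\begin{prp}\label{prp:bridge}
Suppose $\m A,\m B\in\calV$ are subdirectly irreducible with monoliths $\mu,\kappa$, and $T$ is a weak bridge from $\m A$ to $\m B$. Then one of the following holds.
\begin{enumerate}
\item Both monoliths are nonabelian and $\m A\cong\m B$.
\item Both monoliths are abelian, the base of $T$ identifies $\m A/(0:\mu)$ with $\m B/(0:\kappa)$, and there is a module isomorphism $h:L(\m A)\to L(\m B)$ such that $h(\partial_{\m A}(a_1,a_2))=\partial_{\m B}(b_1,b_2)$ for all $(a_1,a_2,b_1,b_2)\in T$.
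\end{enumerate}
\end{prp}

\begin{proof}
Let $S,S'$ be the anchors. If they are nonabelian, then (1) holds by Lemma~\ref{lm:link}. Otherwise, Corollary~\ref{cor:minimal} shows that $\mu,\kappa$ are abelian with centralizers $(0:S),(0:S')$, and Lemma~\ref{lm:link} supplies the identification. Let
\[
P=\{(\partial_{\m A}(a_1,a_2),\partial_{\m B}(b_1,b_2)):(a_1,a_2,b_1,b_2)\in T\}.
\]
This is a subuniverse of the fibre product of $L(\m A)$ and $L(\m B)$ containing all the zeros. By (B2), one entry of a pair in $P$ is zero if and only if the other is.

Suppose $(u,v_1),(u,v_2)\in P$. As $S$ is symmetric, $P$ contains a pair $(-u,v)$. For $k=1,2$, apply $t$ with $(u,v_k)$ in position $i$, $(u,v_1)$ in the positions $I_i\setminus\{i\}$, $(-u,v)$ in the positions $J_i$, and $(0,0)$ elsewhere. The first entry of the result is $0$ by \eqref{eq:r}, so the second is $0$ as well. Subtracting gives $r_i(v_1-v_2)=0$ for all $i$, whence $v_1=v_2$.

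Thus the rule $(a_1,a_2)\mapsto\partial_{\m B}(b_1,b_2)$, for $(a_1,a_2,b_1,b_2)\in T$, is a well-defined nonzero difference map from $\m A(S)$ to $L(\m B)$. By Proposition~\ref{prp:extend} it extends to a faithful difference map on $\mu$, which is spanning by Theorem~\ref{thm:L}(2). Corollary~\ref{cor:unique} now provides $h$.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Suppose $\calV$ is any Taylor variety and $\m A,\m B\in\calV$ are subdirectly irreducible. The following are equivalent:
\begin{enumerate}
\item $L(\m A)\cong L(\m B)$; that is, $\m A$ and $\m B$ are similar.
\item $\m A$ and $\m B$ are perspective.
\item $\m A$ and $\m B$ are subdirectly perspective.
\item There is a weak bridge from $\m A$ to $\m B$.
\end{enumerate}
\end{thm}

\begin{proof}
The implication (3)$\Rightarrow$(2) is trivial, (2)$\Rightarrow$(4) is Lemma~\ref{lm:link}(1), and (4)$\Rightarrow$(1) follows from Proposition~\ref{prp:bridge}.

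(1)$\Rightarrow$(3). Let $\mu,\kappa$ be the monoliths. If either is nonabelian, then $\m A\cong\m B$. We take $\m C$ to be the graph of an isomorphism and $\tau$ to be its monolith.

Suppose both are abelian, and let $k:L(\m A)\to L(\m B)$ be an isomorphism of algebras. It carries monolith to monolith, so by Theorem~\ref{thm:L}(2) we may regard $L(\m A)$ and $L(\m B)$ as modules over one algebra $\m Q$, with $k$ preserving fibres. The maps $(x,y)\mapsto x-y$ and $(x,y)\mapsto k(x)-k(y)$ are faithful surjective difference maps on the monolith of $L(\m A)$. By Corollary~\ref{cor:unique}, $L(\m A)$ and $L(\m B)$ are isomorphic as modules, and we identify them.

Let $\m C\le_{sd}\m A\times\m B$ consist of the pairs whose entries have the same image in $\m Q$. Let $\tau$ consist of those $((a,b),(a',b'))\in C^2$ for which
\[
(a,a')\in\mu,\qquad(b,b')\in\kappa,\qquad\partial_{\m A}(a,a')=\partial_{\m B}(b,b').
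\]
Since difference maps are additive homomorphisms, $\tau$ is a congruence. Clearly $\tau\le\delta_i^+$, and $\tau\wedge\delta_i=0$ by faithfulness. It remains to show $\tau\ne0$, for then $\tau\vee\delta_i=\delta_i^+$. Choose $m\neq0$ in the module. By Lemma~\ref{lm:contract}, $r_wm$ lies in the images of both $\partial_{\m A}$ and $\partial_{\m B}$ for all long enough $w$. Some such $r_wm$ is nonzero, and it yields a nontrivial pair in $\tau$.
\end{proof}

If $\calV$ has a weak difference term, then $\partial_{\m A}$ and $\partial_{\m B}$ are surjective. The bridge obtained from this $\tau$ then has anchors $\mu$ and $\kappa$, and we recover \cite[Theorem 7.7]{similar} in its original form.

\section{Finite algebras}\label{sec:finite}

In this section the variety is arbitrary. We use the following facts from tame congruence theory \cite[Theorems 2.8, 5.7 and 7.2, Corollary 5.2, Lemmas 4.20 and 6.2]{tct}. All algebras are finite. In (T1)--(T3), $\mu$ is a minimal congruence and $N$ is any $(0,\mu)$-trace; in particular, $N$ lies within one $\mu$-class.
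\begin{enumerate}[label=(T\arabic*)]
\item If $(a,b)\in\mu$ and $a\ne b$, then some unary polynomial $f$ satisfies $f(a)\ne f(b)$ and $f(a/\mu)\subseteq N$.
\item A unary polynomial is constant on $N$ or maps $N$ bijectively onto a trace.
\item If $\mu$ is nonabelian, then $|N|=2$ and some polynomial restricts to a semilattice operation on $N$. If $\mu$ is abelian, then the algebra induced on $N$ is essentially unary (type $\m 1$) or polynomially equivalent to a vector space (type $\m 2$).
\item Perspective covering pairs have the same type. If $\eta$ is an abelian congruence and $\lambda\prec\lambda\vee\eta$, then $(\lambda\vee\eta)/\lambda$ is abelian.
\item If $\lambda\prec\nu$ has type $\m 2$ and $(x,y)\in\nu\setminus\lambda$, then some unary polynomial $f$ satisfies $(f(x),f(y))\notin\lambda$ and maps $x/\nu$ into a set on which a polynomial restricts to a Maltsev operation.
\end{enumerate}

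Let $\m A$ be finite and subdirectly irreducible with monolith $\mu$. A \emph{minimal relation} of $\m A$ is a reflexive relation $\rho$ that is minimal subject to $0_A\subsetneq\rho\subseteq\mu$. It is generated by $0_A$ together with any one of its nontrivial pairs. The operations on links in the next proof, shrinking and composing, are taken from \cite{zhuk} and \cite[Section 4]{bridges}.

\begin{lm}\label{lm:compose}
Among finite subdirectly irreducible algebras with abelian monoliths, the existence of a link is an equivalence relation. If two such algebras are linked, then any minimal relations of the two are the anchors of some link.
\end{lm}

\begin{proof}
First let $\rho_1,\rho_2$ be minimal relations of the same algebra $\m A$, and fix a trace $N$. By (T1), $\rho_k$ contains a pair $(c_k,d_k)$ of distinct elements of $N$. Let $T$ be generated by $(c_1,d_1,c_2,d_2)$ and all $(a,a,b,b)$ with $(a,b)\in\mu$. For a term $s$ and $\mu$-related tuples $\m a,\m b$, (T2) and abelianness give
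\[
s(c_1,\m a)=s(d_1,\m a)\iff s(c_2,\m a)=s(d_2,\m a)\iff s(c_2,\m b)=s(d_2,\m b).
\]
This is (B2), and (B3) is clear. So $T$ is a link with anchors $\rho_1,\rho_2$.

Next, every link contains one whose anchors are minimal. Indeed, keep only the quadruples whose left half lies in a chosen minimal relation inside the left anchor, and then do the same on the right. Finally, if the right anchor of one link is the left anchor of another, then their composite, as relations between pairs, is a link with the two outer anchors. The links of the first paragraph let us change minimal anchors at will, and both assertions follow.
\end{proof}

\begin{df}
If $\mu$ is nonabelian, put $K(\m A)=\m A$. If $\mu$ is abelian, choose a minimal relation $\rho$. For $u,v\in\rho$, write $u\approx v$ if $u,v$ lie over the same $(0:\rho)$-class and every unary polynomial of $\m A(\rho)$ sends both or neither of them into $0_A$. This is a congruence, and we put $K(\m A)=\m A(\rho)/{\approx}$.
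\end{df}

By \eqref{eq:zero} we have $\Delta\le{\approx}$, so $K(\m A)$ is a quotient of $D(\m A,\rho)$. We keep the notation $[a,b]$ for its elements; \eqref{eq:zero} still holds. If $\m A$ has a Taylor term, then $\rho=\mu$ and ${\approx}=\Delta$ by \cite[Corollary 3.2 and Theorem 4.6(6)]{similar}, so $K(\m A)=D(\m A)$.

\begin{lm}\label{lm:K}
Suppose $\m A,\m B$ are finite and subdirectly irreducible with abelian monoliths.
\begin{enumerate}
\item Up to isomorphism, $K(\m A)$ does not depend on $\rho$. If $\m A$ and $\m B$ are linked, then $K(\m A)\cong K(\m B)$.
\item $K(\m A)$ is subdirectly irreducible with abelian monolith, and is linked to $\m A$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) By Lemma~\ref{lm:compose}, in either situation there is a link $T$ whose anchors are the chosen minimal relations $\rho,\rho'$. It is a subdirect product of $\m A(\rho)$ and $\m B(\rho')$, so polynomials of either factor lift to it. By (B2) and Lemma~\ref{lm:link}(2), the two congruences $\approx$ have the same preimage in $T$.

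(2) Let $\alpha=(0:\rho)$ and let $\varphi$ be the kernel of $K(\m A)\to\m A/\alpha$. Suppose $0\ne\gamma\le\varphi$. By the definition of $\approx$, $\gamma$ contains a pair $([c,c],[c,d])$ with $c\ne d$. Since $\rho$ is minimal, $K(\m A)$ is generated by $[c,d]$ and the zeros. Hence every element is $\gamma$-related to a zero, and $\gamma=\varphi$. So $\varphi$ is minimal.

The kernel $\eta$ of the first projection $\m A(\rho)\to\m A$ is abelian, because $\eta$-related pairs are $\mu$-related in both coordinates. Also $\eta\nleq{\approx}$, so $(\eta\vee{\approx})/{\approx}=\varphi$. By (T4), $\varphi$ is abelian, and by Lemma~\ref{lm:selfcent} it is the monolith.

Fix a nontrivial $(c,d)\in\rho$. Let $T$ be generated by $(c,d,[c,c],[c,d])$ and all $(a,a,x,x)$ with $x$ in the fibre over $a/\alpha$. Its typical member is
\[
\bigl(s(c,\m a),\,s(d,\m a),\,s([c,c],\m x),\,s([c,d],\m x)\bigr).
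\]
As $\varphi$ is abelian, equality of the last two entries is unaffected if each $x_j$ is replaced by $[a_j,a_j]$. It is therefore equivalent to equality of the first two entries. This proves (B2), and (B1) and (B3) are clear.
\end{proof}

\begin{thm}\label{thm:finite}
Suppose $\m A,\m B$ are finite subdirectly irreducible algebras in an arbitrary variety. The following are equivalent:
\begin{enumerate}
\item $K(\m A)\cong K(\m B)$.
\item $\m A$ and $\m B$ are perspective.
\item There is a weak bridge from $\m A$ to $\m B$.
\item There is a link from $\m A$ to $\m B$.
\end{enumerate}
Unless both monoliths have type $\m 1$, these conditions hold if and only if $\m A$ and $\m B$ are subdirectly perspective.
\end{thm}

\begin{proof}
We always have (2)$\Rightarrow$(3)$\Rightarrow$(4). Suppose one monolith is nonabelian. By (T1) and (T3), any nonzero reflexive relation inside it contains a pair of distinct elements of a two-element polynomial semilattice, and so is nonabelian. Hence (4) implies $\m A\cong\m B$, by Lemma~\ref{lm:link}(2). So does (1), by Lemma~\ref{lm:K}(2). Conversely, isomorphic algebras satisfy all the conditions.

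Now assume both monoliths are abelian. Then (1)$\Leftrightarrow$(4) by Lemmas~\ref{lm:compose} and~\ref{lm:K}.

\medskip
(4)$\Rightarrow$(2). Let $T$ be a link with base $\m E$ and left anchor $S$. Polynomials of $\m A$ and of $\m B$ lift to $\m E$, and these act on $T$. Applying (T1) on each side in turn, and using (B2) and (T2), we find $(c,d,c',d')\in T$ such that $c,d$ are distinct elements of a trace $N$ of $\m A$, and $c',d'$ are distinct elements of a trace of $\m B$. Put $y=(c,c')$ and $z=(d,d')$. Let $\m C\le\m E^3$ consist of the triples
\[
\hat p=(p(y,y),\,p(z,z),\,p(y,z)),\qquad p\text{ a binary polynomial of }\m E.
\]
Let $f_1(\hat p)$ and $f_2(\hat p)$ be the two entries of $p(y,z)$. These are surjective homomorphisms onto $\m A$ and $\m B$. Let $\tau$ be the kernel of the projection of $\m C$ onto its first two coordinates. Then $\tau\le\delta_i^+$, and the pair $((y,z,y),(y,z,z))$ shows $\tau\nleq\delta_i$. So it suffices to prove $\tau\wedge\delta_1=\tau\wedge\delta_2$.

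Suppose not. By symmetry we may assume $(\hat p,\hat q)\in(\tau\wedge\delta_2)\setminus\delta_1$. Write $p,q$ also for the induced polynomials of $\m A$ and $\m B$. Then $p(c,c)=q(c,c)$, $p(d,d)=q(d,d)$ and $p(c,d)\ne q(c,d)$. The pairs
\[
u=(p(c,c),p(c,d)),\qquad v=(q(c,c),q(c,d))
\]
are the left halves of two members of $T$ with the same right half. By (B2), every unary polynomial of $\m A(S)$ sends both or neither of $u,v$ into $0_A$. These properties persist if we compose $p$ and $q$ with a unary polynomial of $\m A$ separating $p(c,d)$ from $q(c,d)$. So by (T1) we may assume that $p,q$ map $N^2$ into $N$.

In type $\m 1$, each of $p,q$ depends on at most one variable on $N$. The distinct elements $p(c,d),q(c,d)$ then both lie in $\{p(c,c),p(d,d)\}$, so exactly one of $u,v$ is in $0_A$. In type $\m 2$, let $m$ be a polynomial that restricts to subtraction on $N$. Then $m(u,u)\in0_A$ but $m(v,u)\notin0_A$. Either way we have a contradiction, which proves (2) with $\m C$ finite.

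\medskip
For the last assertion, take such a finite $\m C$ and shrink $\tau$ so that $\psi\prec\tau$. By (T4) the monoliths have the same type, which we may assume is $\m 2$. Let $\delta=\delta_1\wedge\delta_2$. We claim $(\tau\vee\delta)\wedge\delta_1=\delta$. Otherwise the left side contains a pair $(x,y)\in\delta_2^+\setminus\delta_2$. Choose $f$ as in (T5). It maps a chain of $\tau$- and $\delta$-steps from $x$ to $y$ into a set on which the restrictions of $\tau$ and $\delta$ permute. Hence $f(x)\mathrel\tau z\mathrel\delta f(y)$ for some $z$. Then $(f(x),z)\in\tau\wedge\delta_1=\psi\le\delta_2$, so $(f(x),f(y))\in\delta_2$, a contradiction. Likewise $(\tau\vee\delta)\wedge\delta_2=\delta$. Thus $\m C/\delta$ and $(\tau\vee\delta)/\delta$ show that $\m A$ and $\m B$ are subdirectly perspective.
\end{proof}

\section{The role of the weak difference term}\label{sec:wdt}

Theorem~\ref{thm:main} uses $L$ in place of $D$, and weak bridges in place of similarity bridges. We now show that neither change can be avoided. The reason is that the example of the interval and the line has an analogue whenever a weak difference term is missing.

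\begin{prp}\label{prp:banach}
Suppose $\calU$ is an idempotent variety with no weak difference term. Then $\calU$ contains an algebra whose universe is a nonzero real Banach space, and whose basic operations are linear maps $f$ satisfying $\|f(x_1,\dots,x_k)\|\le\max_j\|x_j\|$.
\end{prp}

\begin{proof}
If $\calU$ has no Taylor term, then its identities can be satisfied by projections \cite{taylor}, and we use $\mathbb R$. So assume that $\calU$ has a Taylor term $t$.

Each ternary term fails to be Maltsev on some class of an abelian congruence. By idempotence, that class is an abelian algebra in $\calU$. The product $\m F$ of these algebras is abelian and has no Maltsev term. For any $e\in F$, the map $a\mapsto\partial(a,e)$ embeds $\m F$ in $\m M=L(\m F,1)$, so $\m M$ has no Maltsev term either. The module $\m M$ has a single fibre, and its term operations have the form $\sum p_jx_j$ with $p_j\in\End(M,+)$ and $\sum p_j=1$. Call such endomorphisms $p_j$ \emph{coefficients}. They include $0$ and $1$, and are closed under products and under $p\mapsto1-p$. Let $P$ be the set of finite sums of coefficients, and let $R$ be the ring $P-P$.

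\medskip\noindent\textsc{Claim.} $-1\notin P$.

\medskip
Write $a\preceq b$ if $z+a(x-z)+(b-a)(y-z)$ is a term operation. This implies that $b$ is a coefficient, and $p\preceq p$ holds for each coefficient $p$. Let $q_i$ be the common value of the two sums over $I_i$ and $J_i$ in \eqref{eq:r}, and define $q_w$ in the same way as $r_w$. If $a\preceq b$ and $c$ is a coefficient, then
\[
r_ia\preceq q_i(b+c).
\]
To see this, substitute into $t$ the term witnessing $a\preceq b$ in position $i$, $z+b(y-z)$ in the positions $I_i\setminus\{i\}$, $z+c(y-z)$ in the positions $J_i$, and $z$ elsewhere. By induction on $\ell$,
\[
r_wp_1\preceq q_w(p_1+\dots+p_{2^\ell})
\]
for all coefficients $p_j$ and all words $w$ of length $\ell$. If $-1\in P$, we can choose $p_1=1$ and $\sum p_j=0$. Then $z+r_w(x-y)$ is a term operation for every $w$ of length $\ell$. Composing all of these in the variable $z$ produces the Maltsev operation $z+x-y$. This contradiction proves the Claim.

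\medskip
Give $R$ the usual order-unit seminorm:
\[
\|m\|=\inf\{a/b:\ a,b\text{ are positive integers and }a\pm bm\in P\}.
\]
It is subadditive, and satisfies $\|km\|=|k|\,\|m\|$ for integers $k$. It is finite because coefficients have seminorm at most $1$, and $\|1\|=1$ by the Claim. Interpret each term in $R$ by the formula $\sum p_jx_j$ that describes it in $\m M$. This makes $R$ a member of $\calU$. If $a\pm bm_j\in P$ for all $j$, then
\[
a\pm b\sum p_jm_j=\sum p_j(a\pm bm_j)\in P.
\]
Passing to common denominators, we get $\|\sum p_jm_j\|\le\max_j\|m_j\|$. Extend the seminorm and the operations to $\mathbb Q\otimes R$ and take the Hausdorff completion. The identities of $\calU$ persist by continuity.
\end{proof}

\begin{thm}\label{thm:sharp}
Every idempotent variety $\calU$ with no weak difference term is interpretable in a Taylor variety containing simple abelian algebras $\m A,\m B$ such that
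\begin{enumerate}
\item $\m A$ and $\m B$ are subdirectly perspective;
\item $D(\m A)\ncong D(\m B)$;
\item there is no similarity bridge from $\m A$ to $\m B$.
\end{enumerate}
\end{thm}

\begin{proof}
Expand the algebra of Proposition~\ref{prp:banach} by all operations $\lambda x+(1-\lambda)y$ with $0<\lambda<1$ and all linear operators of norm at most $1$. Call the result $\m B$, and let $\m A$ be the subalgebra on the open unit ball. Both are abelian, and $(x+y)/2$ is a Taylor term for the variety generated by $\m B$.

To prove simplicity, suppose a congruence of $\m A$ or $\m B$ identifies $a\ne b$. Averaging with $-b$ shows that it identifies $(a-b)/2$ with $0$. By the Hahn--Banach theorem, it identifies every vector of the same norm with $0$. A line through $0$ meets the algebra in an open interval $J$, and $J$ now contains two distinct congruent points. Taking convex combinations of these two with a third point of $J$, we can place any given point of $J$ strictly between two congruent points. The classes in $J$ are convex, so they are open. Since $J$ is connected, it lies in the class of $0$. Thus the congruence is full.

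(1) On both algebras, subtraction is a faithful spanning difference map with values in $\m B$. So $L(\m A)\cong\m B\cong L(\m B)$, and Theorem~\ref{thm:main} applies.

(2) The operation $x\mapsto x/2$ is surjective on $\m B^2$, and hence on $D(\m B)$. It is not surjective on $D(\m A)$, which maps homomorphically onto the open ball of radius $2$.

(3) By Proposition~\ref{prp:bridge}, a similarity bridge would yield a permutation of $B$ that maps the open ball of radius $2$ onto $B$.
\end{proof}

Having a weak difference term is itself an idempotent Maltsev condition \cite[Theorem 4.8]{ks}. By Theorem~\ref{thm:sharp}, it is the weakest one that implies \cite[Theorem 7.7]{similar} as originally stated.

\section{Conclusion and questions}

We have shown that perspectivity of subdirectly irreducible algebras is an equivalence relation, with a canonical complete invariant, both in Taylor varieties and among finite algebras. Example~\ref{ex:infinite} shows that it can fail to be transitive when neither hypothesis holds. Since every nontrivial idempotent Maltsev condition implies a Taylor term, Theorem~\ref{thm:main} therefore has the weakest possible hypothesis of that kind. The variety in that example is not locally finite, and we have not settled the following intermediate case.

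\begin{prb}
Is perspectivity transitive on the subdirectly irreducible members, finite or infinite, of every locally finite variety?
\end{prb}

\section*{Appendix: Examples}

\begin{exmp}[The exception for type $\m 1$ is needed]
Let $\m A$ and $\m B$ be $\ZZ_2$ and $\ZZ_3$ with the single operation $x\mapsto x+1$. Both are simple. Let $\m C$ be $\ZZ_6\times\{0,1\}$ with the operation $(x,e)\mapsto(x+1,e)$. Let $f_1,f_2$ reduce $x+e$ modulo $2$ and $3$, and let $\tau$ be the kernel of the first projection. Then $\tau\wedge\delta_i=0$, so $\m A$ and $\m B$ are perspective in the variety generated by $\m C$. However, their only subdirect product is the $6$-cycle $\m A\times\m B$, whose nonzero congruences are the two projection kernels and $1$. So they are not subdirectly perspective.
\end{exmp}

\begin{exmp}[Perspectivity need not be transitive]\label{ex:infinite}
Let $\m A$ be the unary algebra on the polynomial ring $\ZZ_3[x]$ whose operations are all translations $p\mapsto p+q$ and the four linear maps
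\begin{align*}
u(p)&=x^2p, & e(p)&=\text{the quotient of $p$ on division by $x^2$},\\
g(p)&=p-p(0), & s(p)&=p(x+1).
\end{align*}
Its congruences correspond to subspaces invariant under $u,e,g,s$. Using $e$, a nonzero invariant subspace contains a polynomial of degree $0$ or $1$. Using $s$, it contains $1$. It then contains $x^2$ and $s(x^2)-x^2-1=2x$, and hence all powers of $x$. So $\m A$ is simple.

Let the same symbols act on the set of degrees $\{-\infty,0,1,2,\dots\}$ as follows. All of them fix $-\infty$. The translations and $s$ act as the identity, and $u(k)=k+2$. We put $e(k)=k-2$ for $k\ge2$ and $e(0)=e(1)=-\infty$. Finally, $g(0)=-\infty$ and $g$ fixes all other degrees. Then for every unary term $w$,
\begin{equation*}
\deg(w(p)-w(q))=w(\deg(p-q)).\tag{$*$}
\end{equation*}
For $j=0,1$, let $\m B_j$ be the subalgebra on $\{-\infty,j,j+2,\dots\}$. A power of $e$ maps any two distinct elements of $B_j$ onto $\{-\infty,j\}$. Applying powers of $u$ then shows that $\m B_j$ is simple.

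In the variety of all algebras of this signature, $\m A$ is perspective to each $\m B_j$. To see this, let $\m C$ be the disjoint union of $\m A\times\m B_j$ and the free algebra on $\{y,z\}$. Let $f_1,f_2$ extend the projections, with $f_1(y)=0$, $f_1(z)=x^j$, $f_2(y)=-\infty$ and $f_2(z)=j$. The nontrivial classes of $\tau=\cg(y,z)$ are the sets $\{w(y),w(z)\}$. So $\tau\wedge\delta_1=\tau\wedge\delta_2<\tau$ by $(*)$, and $\tau\vee\delta_i=1$ by simplicity.

On the other hand, a link from $\m B_0$ to $\m B_1$ would contain a quadruple whose left entries are $-\infty$ and $0$ in some order. The operation $g$ identifies these but is the identity on $B_1$, contrary to (B2). By Lemma~\ref{lm:link}(1), $\m B_0$ and $\m B_1$ are not perspective.
\end{exmp}

\begin{exmp}[Infinitely many similarity classes]
Willard \cite[Problem 1]{similar} asked whether a finitely generated variety with a weak difference term has only finitely many similarity classes of subdirectly irreducible algebras with abelian monolith. The answer is no, even for idempotent varieties.

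For $k\ge1$ let $\m A_k$ have universe $(\ZZ_2^k\times\ZZ_2)\cup\{\infty\}$ and two ternary operations $p,d$. Both take the value $\infty$ if any argument is $\infty$. Otherwise $p(x,y,z)=x+y+z$, while $d(x,y,z)$ is $x+y+z$ if the arguments have the same component in $\ZZ_2^k$, and is $\infty$ if not. The five-element algebra $\m A_1$ is idempotent. Its operation $d$ is symmetric, hence a Taylor term, so the variety it generates has a weak difference term.

Each $\m A_k$ lies in this variety. Indeed, consider the tuples in $\m A_1^k$ that either contain $\infty$ or have the same second component in every entry. They form a subalgebra, and identifying all those that contain $\infty$ gives $\m A_k$.

Let $\mu$ be the congruence of $\m A_k$ with classes $\{v\}\times\ZZ_2$ and $\{\infty\}$. Any nontrivial pair in $\mu$ generates it, by means of $p$. If a congruence contains $(a,b)\notin\mu$, say with $a\ne\infty$, then it identifies $a=d(a,a,a)$ with $d(a,a,b)=\infty$. It then identifies every $x=p(a,a,x)$ with $\infty$. Thus $0<\mu<1$ are the only congruences. On a product of $\mu$-classes, each term operation is affine or constantly $\infty$, so $\mu$ is abelian. Comparing $p(a,a,x)$ with $p(\infty,\infty,x)$ gives $(0:\mu)=\mu$. Hence $|A_k/(0:\mu)|=2^k+1$, and the algebras $\m A_k$ are pairwise dissimilar.
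\end{exmp}

\end{document}
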